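\documentclass{amsart}

\usepackage{amssymb,amsmath,amsfonts,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\1}{\mathrm{1}}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem*{theoremA}{Theorem A}

\title[Orthonormal Sobolev estimates with arbitrary measures]{Orthonormal Sobolev estimates\\ with arbitrary measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every locally finite measure $\mu$, we determine the order of the best constant in Lieb's Hardy--Littlewood--Sobolev inequality for $N$ orthonormal functions: it is the sum of the $N$ largest dyadic densities of $\mu$. This sharpens the fractal estimate of Bez, Rogers and Toyoshima, and also its endpoint, which is dual to a theorem of Rozenblum and Tashchiyan. We characterise the measures for which the estimate persists at and beyond the critical summability exponent, and we find the order of the best constant when orthonormality is taken with respect to a second measure. The results come from pointwise bounds. In particular, the square function of $N$ orthonormal potentials is everywhere dominated by the maximum of $N$ single potentials, so that two-measure inequalities for single functions automatically extend to orthonormal systems.
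\end{abstract}

\maketitle

\section{Introduction}

Let $d\in\N$ and $0<s<d/2$. We are interested in the Riesz potentials
$$
D^{-s}f:=(-\Delta)^{-s/2}f=c_{d,s}\,|\cdot|^{s-d}\ast f
$$
of orthonormal functions, integrated against a locally finite Borel measure $\mu\ge0$ on~$\R^d$. Let $C_{p,q}(\mu)\in[0,\infty]$ be the smallest constant such that
\begin{equation}\label{main}
\bigg\|\sum_{j}\gamma_j|D^{-s}f_j|^2\bigg\|_{L^{q/2}(d\mu)}\le C_{p,q}(\mu)\,\|\gamma\|_{\ell^{p/2}}
\end{equation}
for all orthonormal $(f_j)_j$ in $L^2(\R^d)$ and all sequences $\gamma$, which we may take to be nonnegative. Extending the trace inequality of Adams \cite{A}, Bez, Rogers and Toyoshima \cite[Theorem 1.1]{BRT} recently bounded this in terms of the Frostman constant
$$
[\mu]_\alpha:=\sup_{x\in\R^d,\,r>0}r^{-\alpha}\mu\big(B(x,r)\big),\qquad 0<\alpha\le d.
$$

\begin{theoremA}
If $2\le p<q<\infty$ and $s=d/2-\alpha/q$, then $C_{p,q}(\mu)\le C[\mu]_\alpha^{2/q}$ with $C$ independent of $\mu$.
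\end{theoremA}

The strongest version that we know of has $\ell^{q/2,1}$ in place of $\ell^{p/2}$, and is equivalent to the inequality
\begin{equation}\label{known}
\int\Big(\sum_{j=1}^N|D^{-s}f_j|^2\Big)^{q/2}d\mu\le CN[\mu]_\alpha .
\end{equation}
Lieb \cite{L} proved this for Lebesgue measure. For Frostman measures it follows, by duality, from the bound of Rozenblum and Tashchiyan \cite{RT} for the eigenvalues of Birman--Schwinger operators.

The right-hand side of \eqref{known} counts the largest density of $\mu$ a total of $N$ times. We will see that each cube should be counted only once. Writing $\D$ for the dyadic cubes and $\ell(Q)$ for the side length, we define
$$
[\mu]_{\alpha,N}:=\sup\bigg\{\sum_{Q\in\Q}\frac{\mu(Q)}{\ell(Q)^\alpha}\ :\ \Q\subset\D,\ \#\Q\le N\bigg\}.
$$
Below, $\simeq$ denotes upper and lower bounds with constants that depend only on the dimension and the exponents. Both sides are allowed to be infinite.

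\begin{theorem}\label{thm:N}
Let $2<q<\infty$ and $s=d/2-\alpha/q$. Then, for every $\mu$ and every $N\ge1$,
$$
\sup\int\Big(\sum_{j=1}^N|D^{-s}f_j|^2\Big)^{q/2}d\mu\ \simeq\ [\mu]_{\alpha,N},
$$
where the supremum is over all $(f_j)_{j=1,\ldots,N}$ that are orthonormal in $L^2(\R^d)$.
\end{theorem}

As $[\mu]_{\alpha,N}\le CN[\mu]_\alpha$, this contains \eqref{known}, and with it Theorem~A. For an example where it is stronger, let $a>0$ and let $\mu$ be a probability measure with
\begin{equation}\label{log}
\mu\big(B(x,r)\big)\le r^\alpha\big(\log(e+1/r)\big)^{-a},\qquad x\in\R^d,\ r>0.
\end{equation}
The densities of the cubes with side at least $N^{-1/(2\alpha)}$ sum to $O(N^{1/2})$. Using \eqref{log} for the smaller cubes, we find $[\mu]_{\alpha,N}\le CN(\log(e+N))^{-a}$.

We can also remove the restriction $p<q$ from Theorem~A. The Frostman condition is then replaced by a Carleson condition when $p=q$, and by the integrability of a Wolff potential when $p>q$.

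\begin{theorem}\label{thm:p}
Let $2<q\le p<\infty$ and $s=d/2-\alpha/q$, and put
$$
\omega_Q:=\bigg(\frac{\mu(Q)}{\ell(Q)^{\alpha p/q}}\bigg)^{\frac{2}{p-2}},\qquad Q\in\D.
$$
If $p=q$, then
$$
C_{p,q}(\mu)\simeq\sup_{R\in\D,\ \mu(R)>0}\bigg(\frac1{\mu(R)}\sum_{Q\in\D,\ Q\subset R}\omega_Q\,\mu(Q)\bigg)^{1-2/p},
$$
and if $p>q$, then
$$
C_{p,q}(\mu)\simeq\bigg\|\sum_{Q\in\D}\omega_Q\1_Q\bigg\|_{L^r(d\mu)}^{1-2/p},\qquad r=\frac{q(p-2)}{2(p-q)}.
$$
\end{theorem}

For instance, \eqref{main} holds with $p=q$ for the measures in \eqref{log} when $a>q/2-1$, because $\sum_Q\omega_Q\1_Q$ is then bounded. It fails for every nonzero $\alpha$-Ahlfors regular measure, since by H\"older's inequality each generation of subcubes of $R$ contributes at least a fixed positive amount to the sum.

Our arguments do not require the orthonormality to be with respect to Lebesgue measure. Given $\lambda>0$, let $\nu$ be any nonzero Borel measure without atoms such that
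\begin{equation}\label{tail}
\int(1+|y|)^{-2\lambda}\,d\nu(y)<\infty,
\end{equation}
and consider the potentials
$$
If(x):=\int\frac{f(y)}{|x-y|^\lambda}\,d\nu(y),\qquad f\in L^2(d\nu).
$$
We set $|If(x)|=\infty$ when the integral is not absolutely convergent. Nothing is lost by assuming \eqref{tail}: if it fails for a $\sigma$-finite $\nu$, then by duality $Ig\equiv\infty$ for some nonnegative $g\in L^2(d\nu)$. With Lebesgue measure and $\lambda=d-s$, we have $D^{-s}=c_{d,s}I$.

The following pointwise bound explains why orthonormal inequalities hold for these operators.

\begin{theorem}\label{thm:point}
There is a constant $C>0$, depending only on $d$ and $\lambda$, with the following property. Whenever $(f_j)_{j=1,\ldots,N}$ is orthonormal in $L^2(d\nu)$, there are nonnegative unit vectors $g_1,\ldots,g_N\in L^2(d\nu)$ such that
$$
\sum_{j=1}^N|If_j(x)|^2\le C\max_{1\le j\le N}|Ig_j(x)|^2,\qquad x\in\R^d.
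$$
\end{theorem}

Conversely, by the Cauchy--Schwarz inequality, any such maximum is bounded by the sum formed from an orthonormal system whose span contains the $g_j$. Integrating the pointwise bound, we find that estimates for single functions improve themselves. Here $\|\gamma\|_{\ell^{q/2,1}}=\sum_{j\ge1}j^{2/q-1}\gamma_j^*$, where $\gamma^*$ is the nonincreasing rearrangement.

\begin{cor}\label{cor:self}
Let $2<q<\infty$ and suppose that $\|Ig\|_{L^q(d\mu)}\le\Lambda\|g\|_{L^2(d\nu)}$ for all $g\in L^2(d\nu)$. Then, with the constant $C$ of Theorem~\ref{thm:point},
$$
\bigg\|\sum_j\gamma_j|If_j|^2\bigg\|_{L^{q/2}(d\mu)}\le C\Lambda^2\|\gamma\|_{\ell^{q/2,1}}
$$
whenever $(f_j)_j$ is orthonormal in $L^2(d\nu)$.
\end{cor}

This applies, for example, to every Stein--Weiss inequality from $L^2$ to $L^q$ with $q>2$. A principle of this kind is known for generators of Markov semigroups, by work of Levin and Solomyak \cite{LS} and of Frank, Lieb and Seiringer \cite{FLS}. That hypothesis already excludes $(-\Delta)^s$ with $s>1$, and no such structure is needed here.

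We can identify the best constant for two measures as well. To a ball $B=B(c,r)$ we associate the function
$$
u_B(x):=\1_B(x)\bigg(\int\frac{d\nu(y)}{(r+|y-c|)^{2\lambda}}\bigg)^{1/2}+\frac{\nu(B)^{1/2}}{(r+|x-c|)^\lambda}.
$$

\begin{theorem}\label{thm:two}
Let $2<q<\infty$. Then, for every $\mu$ and every $N\ge1$,
$$
\sup\int\Big(\sum_{j=1}^N|If_j|^2\Big)^{q/2}d\mu\ \simeq\ \sup_{B_1,\ldots,B_N}\int\max_{1\le j\le N}u_{B_j}^q\,d\mu,
$$
where the first supremum is over all $(f_j)_{j=1,\ldots,N}$ that are orthonormal in $L^2(d\nu)$.
\end{theorem}

When $N=1$, this is the two-weight criterion obtained by combining theorems of Sawyer \cite{S} and of Gabidzashvili and Kokilashvili \cite{GK}. We do not use their results, which are reproved along the way for these exponents. Specialising to $\beta$-Frostman~$\nu$, with $0<\beta\le d$, we get an orthonormal form of the two-measure inequality in \cite[Section~4]{BRT}.

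\begin{cor}\label{cor:frost}
Let $2<q<\infty$, $\lambda=\alpha/q+\beta/2$ and $[\nu]_\beta<\infty$. Then there is a constant $C>0$, independent of the measures, such that
$$
\int\Big(\sum_{j=1}^N|If_j|^2\Big)^{q/2}d\mu\le C[\nu]_\beta^{q/2}[\mu]_{\alpha,N}
$$
whenever $(f_j)_{j=1,\ldots,N}$ is orthonormal in $L^2(d\nu)$ and $N\ge1$.
\end{cor}

In the fourth section we also prove an exponential substitute for $q=\infty$. In the final section we sharpen the Rozenblum--Tashchiyan bound for the number of negative eigenvalues, and prove a weighted Cwikel--Lieb--Rozenblum (CLR) inequality.

For the proofs, we cut $\R^d$ into $O(N)$ pieces, on each of which $\sum_j|f_j|^2$ has mass at most one. Partitions adapted to a measure go back to Birman and Solomyak \cite{BS}, and Lundholm and Solovej \cite{LuS} adapted them to the density in order to prove Lieb--Thirring inequalities. Our pieces are differences of two dyadic cubes, as in the work of Cohen, DeVore, Petrushev and Xu \cite{CDPX}. The interaction of a piece with its complement is estimated with Bessel's inequality, as the low frequencies are in \cite{Ru,BRT}. The main observation is that the kernel of this interaction is dominated by two kernels of rank one, and so the outcome is bounded by two single potentials, whatever the measure $\nu$.

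\section{Notation}

We write $X\ls Y$ when $X\le CY$ for a constant $C$ that depends only on the dimension and the exponents. In Section~\ref{sec:point} and Lemma~\ref{lem:balls}, the constants depend only on $d$ and $\lambda$. Given $(f_j)_{j=1,\ldots,N}$ orthonormal in $L^2(d\nu)$, we put
$$
F:=(f_1,\ldots,f_N),\qquad d\sigma:=|F|^2d\nu,\qquad S:=\Big(\sum_{j=1}^N|If_j|^2\Big)^{1/2},
$$
where $|F|$ is the Euclidean norm in $\C^N$. The measure $\sigma$ has no atoms and has total mass $\|\sigma\|=N$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{span}
|Ig|\le\|g\|_{L^2(d\nu)}\,S,\qquad g\in\operatorname{span}\{f_1,\ldots,f_N\}.
\end{equation}

For $B=B(c,r)$ we write $k_B:=(r+|\cdot-\,c|)^{-\lambda}$, which belongs to $L^2(d\nu)$ by \eqref{tail}. Thus $u_B=\|k_B\|_{L^2(d\nu)}\1_B+\nu(B)^{1/2}k_B$. We define
$$
g_B:=\frac{k_B}{\|k_B\|_{L^2(d\nu)}}+\frac{\1_B}{\nu(B)^{1/2}},
$$
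omitting the second term if $\nu(B)=0$. The kernel $|x-y|^{-\lambda}$ is at least $k_B(y)$ when $x\in B$, and at least $k_B(x)$ when $y\in B$. Therefore
\begin{equation}\label{test}
u_B\le Ig_B,\qquad\|g_B\|_{L^2(d\nu)}\le2.
\end{equation}

We will use the well-known one-third trick; see for example \cite{CU}. For $t\in\{\frac13,\frac23\}^d$, consider the grid
$$
\D^t:=\Big\{\,2^{-k}\big([0,1)^d+m+(-1)^kt\big)\ :\ k\in\Z,\ m\in\Z^d\,\Big\}.
$$
Since $3t\in\Z^d$, each cube is the disjoint union of $2^d$ cubes of the next generation, its children. The cube of side $2^{-k}$ that contains the origin also contains $B(0,2^{-k}/3)$, so every bounded set lies in a cube of $\D^t$. For $x\ne y$, let $\delta_t(x,y)$ be the side of the smallest cube of $\D^t$ that contains both points. Then
\begin{equation}\label{third}
\min_t\delta_t(x,y)\le6|x-y|.
\end{equation}
To see this, take $3|x-y|<2^{-k}\le6|x-y|$. The two choices of $t_i$ give two sets of endpoints in generation $k$, at distance $2^{-k}/3$ from each other, so the segment between $x_i$ and $y_i$ avoids one of them.

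Finally, we split the kernel, off the diagonal, as
$$
\frac{1}{|x-y|^{\lambda}}=\sum_tK_t(x,y),\qquad K_t(x,y):=\frac{1}{|x-y|^{\lambda}}\,\frac{\delta_t(x,y)^{-\lambda}}{\sum_{t'}\delta_{t'}(x,y)^{-\lambda}}.
$$
By \eqref{third}, we have $0\le K_t\le6^\lambda\delta_t^{-\lambda}$. The point $y=x$ can be ignored in all of our integrals, as $\nu$ has no atoms.

\section{Proof of Theorem~\ref{thm:point}}\label{sec:point}

A \emph{ring} of $\D^t$ is a set $Q\setminus Q'$, where $Q\in\D^t\cup\{\R^d\}$, $Q'\in\D^t\cup\{\emptyset\}$ and $Q'\subset Q$. We begin with a variant of the partition of \cite{CDPX}, for which we include a proof.

\begin{lemma}\label{lem:part}
Let $\sigma$ be a finite Borel measure without atoms and let $0<\varepsilon\le\|\sigma\|$. Then $\R^d$ can be partitioned into at most $2^{d+2}\|\sigma\|/\varepsilon$ rings $A$ of $\D^t$, each satisfying $\sigma(A)\le\varepsilon$.
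\end{lemma}

\begin{proof}
Call a set \emph{heavy} if its measure exceeds $\varepsilon$, and \emph{light} otherwise. Choose $Q_0\in\D^t$ so large that the ring $\R^d\setminus Q_0$ is light. If $Q_0$ is also light we are done, so suppose that it is heavy. It has only finitely many heavy subcubes, since arbitrarily small ones would accumulate at an atom. It will suffice to show that every heavy cube $Q\subset Q_0$ can be partitioned into at most
$$
(2^d+1)\big(2\sigma(Q)/\varepsilon-1\big)
$$
light rings. We argue by induction on the number of heavy subcubes of $Q$.

Among the heavy cubes $Q'\subset Q$ for which $Q\setminus Q'$ is light (one of these is $Q$ itself), choose a smallest. Let $P_1,\ldots,P_h$ be its heavy children, where possibly $h=0$. We partition $Q$ into $Q\setminus Q'$, the light children of $Q'$, and the rings provided by the inductive hypothesis for $P_1,\ldots,P_h$. This gives at most $(2^d+1)n$ light rings, where
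$$
n=1+\sum_{i=1}^h\big(2\sigma(P_i)/\varepsilon-1\big).
$$
It remains to check that $n\le2\sigma(Q)/\varepsilon-1$. If $h=0$, this holds because $Q$ is heavy. If $h\ge2$, it holds because the $P_i$ are disjoint subsets of $Q$. If $h=1$, then $Q\setminus P_1$ is heavy by the minimality of $Q'$, so that $n=2\sigma(P_1)/\varepsilon\le2\sigma(Q)/\varepsilon-2$.
\end{proof}

Next we bound the interaction of a ring with its complement.

\begin{lemma}\label{lem:far}
For every ring $A$ of $\D^t$, there are balls $B_A$ and $B_A'$ such that
$$
\bigg(\int_{\R^d\setminus A}K_t(x,y)^2\,d\nu(y)\bigg)^{1/2}\ls u_{B_A}(x)+u_{B_A'}(x)
$$
whenever $x\in A$.
\end{lemma}

\begin{proof}
For $P\in\D^t$ with centre $c$, let $P^*:=B(c,\sqrt d\,\ell(P))$, which contains $P$. If $z\in P$ and $w\notin P$, then the smallest cube of $\D^t$ containing $z$ and $w$ also contains~$P$. Hence $\ell(P)\le\delta_t(z,w)$ and $|w-c|\le\sqrt d\,\delta_t(z,w)$, and so
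\begin{equation}\label{rank}
K_t(z,w)=K_t(w,z)\ls k_{P^*}(w),\qquad z\in P,\ w\notin P.
\end{equation}

Now let $x\in A=Q\setminus Q'$. The complement of $A$ is the union of $\R^d\setminus Q$ and $Q'$. Applying \eqref{rank} with $(P,z,w)=(Q,x,y)$, and recalling that $x\in Q^*$, we get
$$
\int_{\R^d\setminus Q}K_t(x,y)^2\,d\nu(y)\ls\|k_{Q^*}\|_{L^2(d\nu)}^2\le u_{Q^*}(x)^2.
$$
Applying it with $(P,z,w)=(Q',y,x)$, we get
$$
\int_{Q'}K_t(x,y)^2\,d\nu(y)\ls\nu(Q')\,k_{(Q')^*}(x)^2\le u_{(Q')^*}(x)^2.
$$
We take $B_A=Q^*$ and $B_A'=(Q')^*$. If $Q=\R^d$ or $Q'=\emptyset$, the corresponding integral vanishes and any ball will do.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:point}]
For each $t$, we apply Lemma~\ref{lem:part} to $d\sigma=|F|^2d\nu$ with $\varepsilon=1$. To each of the resulting rings we associate the nonnegative function
$$
h_A:=|F|\1_A+g_{B_A}+g_{B_A'},\qquad\|h_A\|_{L^2(d\nu)}\le5.
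$$
Counting all of the grids, we obtain a family $\mathcal H$ of at most $2^{2d+2}N$ functions.

Fix $x$. We may suppose that $Ih(x)<\infty$ for all $h\in\mathcal H$, as otherwise \eqref{H} below is trivial. Together with Lemma~\ref{lem:far}, this ensures that the following integrals converge absolutely. Fix $t$ and let $A$ be the ring of the corresponding partition that contains~$x$. Inside $A$, the triangle inequality in $\C^N$ gives
$$
\bigg|\int_AK_t(x,y)F(y)\,d\nu(y)\bigg|\le I\big(|F|\1_A\big)(x).
$$
Outside $A$, Bessel's inequality and Lemma~\ref{lem:far} give
\begin{equation}\label{bessel}
\begin{split}
\bigg|\int_{\R^d\setminus A}K_t(x,y)F(y)\,d\nu(y)\bigg|&\le\bigg(\int_{\R^d\setminus A}K_t(x,y)^2\,d\nu(y)\bigg)^{1/2}\\
&\ls u_{B_A}(x)+u_{B_A'}(x).
\end{split}
\end{equation}
By \eqref{test}, the two contributions are bounded by a constant multiple of $Ih_A(x)$. Summing in $t$, we conclude that
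\begin{equation}\label{H}
S(x)\ls\max_{h\in\mathcal H}Ih(x).
\end{equation}

To finish, we divide $\mathcal H$ into $N$ groups with at most $2^{2d+2}$ members each, and let $G_j$ be the sum of the $j$th group. Then $\|G_j\|_{L^2(d\nu)}\ls1$ and, by positivity, $S\ls\max_jIG_j$. We take $g_j=G_j/\|G_j\|_{L^2(d\nu)}$, or any nonnegative unit vector if $G_j=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:self}]
Bounding the maximum by a sum, Theorem~\ref{thm:point} yields
\begin{equation}\label{flat}
\bigg\|\sum_{j=1}^N|If_j|^2\bigg\|_{L^{q/2}(d\mu)}\le C\Big(\sum_{j=1}^N\|Ig_j\|_{L^q(d\mu)}^q\Big)^{2/q}\le C\Lambda^2N^{2/q}.
\end{equation}
By monotone convergence and reordering, we can take $\gamma$ to be finitely supported and nonincreasing. Then
$$
\sum_j\gamma_j|If_j|^2=\sum_{N\ge1}(\gamma_N-\gamma_{N+1})\sum_{j=1}^N|If_j|^2.
$$
The result follows from the triangle inequality and \eqref{flat}, since
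$$
\sum_{N\ge1}(\gamma_N-\gamma_{N+1})N^{2/q}=\sum_{N\ge1}\gamma_N\big(N^{2/q}-(N-1)^{2/q}\big)\le\sum_{N\ge1}\gamma_NN^{2/q-1}
$$
and the last sum is $\|\gamma\|_{\ell^{q/2,1}}$.
\end{proof}

\section{Testing on balls and Frostman measures}

The functions $|F|\1_A$ in the previous proof are not explicit. We can eliminate them by partitioning more and more finely.

\begin{lemma}\label{lem:balls}
Let $(f_j)_{j=1,\ldots,N}$ be orthonormal in $L^2(d\nu)$. Then there are families of balls $\B_m$, with $\#\B_m\le2^{2d+3+m}N$, such that
$$
S(x)\ls\sum_{m\ge0}2^{-m/2}\max_{B\in\B_m}u_B(x),\qquad x\in\R^d.
$$
\end{lemma}

\begin{proof}
For each $t$ and $m\ge0$, we apply Lemma~\ref{lem:part} with $\varepsilon=2^{-m}$. Let $\B_m$ consist of the balls $B_A$ and $B_A'$ associated to the rings of these $2^d$ partitions.

Fix $t$, and a point $x$ at which the series converges. Let $A_m$ be the ring of the $m$th partition that contains $x$. The integral of $K_t(x,\cdot)F$ over $\R^d\setminus A_0$ is controlled by the $m=0$ term, by \eqref{bessel}. On the other hand, $\sigma(\bigcap_mA_m)=0$, so $F$ vanishes $\nu$-almost everywhere on $\bigcap_mA_m$. Every other point of $A_0$ belongs to $A_{m-1}\setminus A_m$ for some $m\ge1$. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:far}, we obtain
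\begin{align*}
\int_{A_0}K_t(x,y)|F(y)|\,d\nu(y)&\le\sum_{m\ge1}\sigma(A_{m-1})^{1/2}\bigg(\int_{\R^d\setminus A_m}K_t(x,y)^2\,d\nu(y)\bigg)^{1/2}\\
&\ls\sum_{m\ge1}2^{-m/2}\max_{B\in\B_m}u_B(x).
\end{align*}
Summing in $t$, we see that the integrals $If_j(x)$ converge absolutely and satisfy the desired bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $U_N$ denote the supremum over balls in the statement. Dividing $\B_m$ into $2^{2d+3+m}$ groups of at most $N$ balls, we have
$$
\int\max_{B\in\B_m}u_B^q\,d\mu\le2^{2d+3+m}U_N.
$$
Thus Lemma~\ref{lem:balls} and the triangle inequality yield
\begin{equation}\label{upper}
\|S\|_{L^q(d\mu)}\le C_{d,\lambda}\,U_N^{1/q}\sum_{m\ge0}2^{-m(1/2-1/q)},
\end{equation}
and the series converges as $q>2$.

For the reverse inequality, note that $L^2(d\nu)$ is infinite dimensional. Given balls $B_1,\ldots,B_N$, we can therefore find an orthonormal $(f_j)_{j=1,\ldots,N}$ whose span contains $g_{B_1},\ldots,g_{B_N}$. Then $\max_ju_{B_j}\le2S$, by \eqref{span} and \eqref{test}.
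\end{proof}

When $\nu$ is a Frostman measure, the functions $u_B$ can be replaced by multiples of indicator functions.

\begin{lemma}\label{lem:cubes}
Let $[\nu]_\beta<\infty$ and $\lambda=\alpha/q+\beta/2$, and write $v_Q:=\ell(Q)^{-\alpha/q}\1_Q$. If $(f_j)_{j=1,\ldots,N}$ is orthonormal in $L^2(d\nu)$, then there are families $\Q_{m,i}\subset\D$, with $\#\Q_{m,i}\ls2^mN$, such that
$$
S\ls[\nu]_\beta^{1/2}\sum_{m,i\ge0}2^{-(m+\beta i)/2}\max_{Q\in\Q_{m,i}}v_Q.
$$
\end{lemma}

\begin{proof}
Let $B=B(c,r)$ and write $2^iB=B(c,2^ir)$. Then
\begin{equation}\label{annuli}
k_B\le2^\lambda\sup_{i\ge0}\,(2^ir)^{-\lambda}\1_{2^iB}.
\end{equation}
Replacing the supremum by a sum and using the Frostman condition, we find
$$
\|k_B\|_{L^2(d\nu)}\ls[\nu]_\beta^{1/2}\sum_{i\ge0}(2^ir)^{\beta/2-\lambda}\ls[\nu]_\beta^{1/2}r^{-\alpha/q}.
$$
In particular, \eqref{tail} is automatic. Using \eqref{annuli} again for the second term of $u_B$, along with $\nu(B)\le[\nu]_\beta r^\beta$, we obtain
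$$
u_B\ls[\nu]_\beta^{1/2}\sum_{i\ge0}2^{-\beta i/2}(2^ir)^{-\alpha/q}\1_{2^iB}.
$$
Each $2^iB$ is covered by at most $2^d$ cubes of $\D$ with side in $[2^{i+1}r,2^{i+2}r)$. We let $\Q_{m,i}$ be the collection of these cubes as $B$ ranges over the family $\B_m$ of Lemma~\ref{lem:balls}, and the result follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:frost}]
Dividing $\Q_{m,i}$ into $O(2^m)$ groups of at most $N$ cubes,
$$
\int\max_{Q\in\Q_{m,i}}v_Q^q\,d\mu\le\sum_{Q\in\Q_{m,i}}\frac{\mu(Q)}{\ell(Q)^\alpha}\ls2^m[\mu]_{\alpha,N}.
$$
Now we take $L^q(d\mu)$-norms in Lemma~\ref{lem:cubes} and sum $2^{-(m+\beta i)/2}2^{m/q}$ in $m$ and $i$.
\end{proof}

The limiting case $q=\infty$ corresponds to $\lambda=\beta/2$, where we have an inequality of Moser--Trudinger type. See \cite{NT} for orthonormal inequalities of this type in the plane, and \cite{RSh} for related eigenvalue bounds with Ahlfors regular measures.

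\begin{theorem}\label{thm:exp}
Let $\lambda=\beta/2$, and let $\mu$ and $\nu$ be supported in the unit ball with $[\mu]_\alpha,[\nu]_\beta\le1$. Then there are $c,C>0$, depending only on $d,\alpha,\beta$, such that
$$
\int\exp\Big(c\sum_{j=1}^N|If_j|^2\Big)\,d\mu\le CN
$$
whenever $(f_j)_{j=1,\ldots,N}$ is orthonormal in $L^2(d\nu)$ and $N\ge1$.
\end{theorem}

\begin{proof}
In this proof the constants are independent of $q$. Both measures have total mass $O(1)$. For a ball $B$ of radius $r$, we have $\nu(B)^{1/2}k_B\le1$ and, by \eqref{annuli},
$$
\|k_B\|_{L^2(d\nu)}^2\ls\sum_{i\ge0}\min\big\{1,(2^ir)^{-\beta}\big\}\ls\log(e+1/r).
$$
It follows that, for $q\ge4$,
$$
\|u_B\|_{L^q(d\mu)}\ls1+\big(\log(e+1/r)\big)^{1/2}\min\{1,r\}^{\alpha/q}\ls q^{1/2}.
$$
Thus $U_N^{1/q}\ls q^{1/2}N^{1/q}$. The series in \eqref{upper} is uniformly bounded for $q\ge4$, so $\int S^{2k}d\mu\le N(C_0k)^k$ for some constant $C_0$ and all integers $k\ge2$. For $k=1$ we use $S^2\le1+S^4$. As $k^k\le e^kk!$, the exponential series can be summed when $c=(2eC_0)^{-1}$.
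\end{proof}

\section{Proof of Theorems~\ref{thm:N} and \ref{thm:p}}

In this section $\nu$ is Lebesgue measure, $\beta=d$ and $\lambda=d-s=\alpha/q+d/2$, so that $v_Q=\ell(Q)^{s-d/2}\1_Q$. Both lower bounds come from the following construction.

\begin{lemma}\label{lem:lower}
Let $Q_1,\ldots,Q_N\in\D$ be distinct. Then there is an orthonormal system $(f_j)_{j=1,\ldots,N}$ in $L^2(\R^d)$ such that
$$
\sum_{j=1}^N\gamma_jv_{Q_j}(x)^2\ls\sum_{j=1}^N\gamma_j|D^{-s}f_j(x)|^2,\qquad x\in\R^d,
$$
whenever $\gamma_1\ge\cdots\ge\gamma_N\ge0$.
\end{lemma}

\begin{proof}
We choose the $f_j$ so that $\1_{Q_n}\in\operatorname{span}\{f_1,\ldots,f_n\}$ for every $n$. This can be done by the Gram--Schmidt process, taking any new orthogonal unit vector when $\1_{Q_n}$ already lies in the previous span. We have $D^{-s}(|Q|^{-1/2}\1_Q)\gs v_Q$, so \eqref{span} yields
$$
\sum_{j=1}^n|D^{-s}f_j|^2\gs\max_{1\le j\le n}v_{Q_j}^2\gs\sum_{j=1}^nv_{Q_j}^2.
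$$
In the second step we used that distinct dyadic cubes with a common point have distinct sizes, so that the sum is dominated by a geometric series. It remains to multiply by $\gamma_n-\gamma_{n+1}$, where $\gamma_{N+1}=0$, and sum in $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:N}]
The upper bound is a special case of Corollary~\ref{cor:frost}. For the lower bound, we apply Lemma~\ref{lem:lower} with $\gamma_j=1$ to find
$$
\int\Big(\sum_{j=1}^N|D^{-s}f_j|^2\Big)^{q/2}d\mu\gs\sum_{j=1}^N\int v_{Q_j}^q\,d\mu=\sum_{j=1}^N\frac{\mu(Q_j)}{\ell(Q_j)^\alpha},
$$
and take the supremum over all choices of distinct cubes.
\end{proof}

For Theorem~\ref{thm:p}, we first pass to a dyadic inequality. In dual form, this step is a Schatten class criterion in the spirit of Janson and Peetre \cite{JP} and Rochberg and Semmes \cite{RS}. Here it follows directly from the pointwise bounds.

\begin{lemma}\label{lem:model}
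Let $2<p,q<\infty$, and let $M$ be the smallest constant such that
\begin{equation}\label{model}
\bigg\|\sum_{Q\in\D}a_Qv_Q^2\bigg\|_{L^{q/2}(d\mu)}\le M\|a\|_{\ell^{p/2}}
\end{equation}
for all nonnegative $a=(a_Q)_{Q\in\D}$. Then $C_{p,q}(\mu)\simeq M$.
\end{lemma}

\begin{proof}
By monotone convergence, it is enough to consider finitely supported sequences. Listing the cubes so that $a$ is nonincreasing, Lemma~\ref{lem:lower} shows that $M\ls C_{p,q}(\mu)$.

For the converse, let $J_k=\{j:2^{k-1}<\gamma_j\le2^k\}$. For each nonempty $J_k$, we apply Lemma~\ref{lem:cubes} to $(f_j)_{j\in J_k}$, obtaining families $\Q^k_{m,i}$ with $\#\Q^k_{m,i}\ls2^m\#J_k$. By the triangle inequality in $\ell^2$, with respect to $k$,
\begin{equation}\label{levels}
\Big(\sum_j\gamma_j|D^{-s}f_j|^2\Big)^{1/2}\ls\sum_{m,i\ge0}2^{-(m+di)/2}\Big(\sum_{Q\in\D}a_Q^{m,i}v_Q^2\Big)^{1/2},
\end{equation}
where $a_Q^{m,i}$ is the sum of $2^k$ over those $k$ for which $Q\in\Q^k_{m,i}$. This sum is at most twice its largest term, so that
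$$
\sum_{Q\in\D}\big(a_Q^{m,i}\big)^{p/2}\ls\sum_k2^{kp/2}\,\#\Q^k_{m,i}\ls2^m\sum_j\gamma_j^{p/2}.
$$
Applying \eqref{model}, we see that the $L^q(d\mu)$-norm of \eqref{levels} is bounded by a constant multiple of
$$
\big(M\|\gamma\|_{\ell^{p/2}}\big)^{1/2}\sum_{m,i\ge0}2^{-(m+di)/2}2^{m/p}.
$$
The series converges as $p>2$.
\end{proof}

It remains to calculate $M$, for which the arguments are known. We use Carleson's embedding argument when $p=q$, and an argument of Cascante, Ortega and Verbitsky \cite{COV} when $p>q$.

\begin{proof}[Proof of Theorem~\ref{thm:p}]
We discard the cubes with $\mu(Q)=0$. For $V\ge0$, we write $\langle V\rangle_Q=\mu(Q)^{-1}\int_QV\,d\mu$ and $\M V=\sup_{Q\in\D}\langle V\rangle_Q\1_Q$. By Doob's inequality, $\M$ is bounded on $L^b(d\mu)$ for every $b>1$, with norm at most $b/(b-1)$.

Let $\rho=p/(p-2)$ and $\theta=q/(q-2)$ be the conjugates of $p/2$ and $q/2$. Noting that $(\ell(Q)^{-2\alpha/q}\mu(Q))^\rho=\omega_Q\mu(Q)$, the dual of \eqref{model} reads
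\begin{equation}\label{dual}
\sum_{Q\in\D}\omega_Q\,\mu(Q)\langle V\rangle_Q^\rho\le M^\rho\|V\|_{L^\theta(d\mu)}^\rho,\qquad V\ge0.
\end{equation}

Suppose first that $p=q$, so that $\rho=\theta$, and put
$$
H=\sup_{R\in\D}\frac{1}{\mu(R)}\sum_{Q\subset R}\omega_Q\,\mu(Q).
$$
Testing \eqref{dual} with $V=\1_R$ gives $H\le M^\rho$. On the other hand, in any finite family of cubes with $\langle V\rangle_Q>\tau$, the maximal ones are disjoint subsets of $\{\M V>\tau\}$. Hence
$$
\sum_{Q\,:\,\langle V\rangle_Q>\tau}\omega_Q\,\mu(Q)\le H\mu\big(\{\M V>\tau\}\big).
$$
Integrating against $\rho\tau^{\rho-1}d\tau$ and applying Doob's inequality, we find $M^\rho\ls H$.

Now suppose that $p>q$. Then $\theta/\rho>1$ and its conjugate is $r$. Writing $W=\sum_Q\omega_Q\1_Q$, the left-hand side of \eqref{dual} is at most
$$
\int(\M V)^\rho\,W\,d\mu\ls\|W\|_{L^r(d\mu)}\|V\|_{L^\theta(d\mu)}^\rho,
$$
so that $M^\rho\ls\|W\|_{L^r(d\mu)}$. Conversely, given nonnegative $\phi\in L^{\theta/\rho}(d\mu)$, we take $V=(\M\phi)^{1/\rho}$. Then $\langle\phi\rangle_Q\le\langle V\rangle_Q^\rho$, and so \eqref{dual} yields
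$$
\int\phi\,W\,d\mu=\sum_{Q\in\D}\omega_Q\,\mu(Q)\langle\phi\rangle_Q\le M^\rho\|\M\phi\|_{L^{\theta/\rho}(d\mu)}\ls M^\rho\|\phi\|_{L^{\theta/\rho}(d\mu)}.
$$
Thus $\|W\|_{L^r(d\mu)}\ls M^\rho$. Since $1/\rho=1-2/p$, both cases of the theorem now follow from Lemma~\ref{lem:model}.
\end{proof}

\section{Applications to eigenvalue bounds}

Let $V\ge0$ and $w:\R^d\to(0,\infty)$ be Borel functions. We will say that $D^swD^s-V\mu$ has $N$ \emph{negative directions} if there is an $N$-dimensional subspace of $C_c^\infty(\R^d)$ whose nonzero elements satisfy
$$
\int|D^s\psi|^2w\,dx<\int|\psi|^2V\,d\mu.
$$
By the min-max principle, this is the case when the quadratic form is closable and bounded below and the associated operator has at least $N$ negative eigenvalues.

Given such a subspace, we can choose a basis $(\psi_j)_{j=1,\ldots,N}$ for which the functions $f_j=wD^s\psi_j$ are orthonormal in $L^2(d\nu)$, where $d\nu=w^{-1}dx$. For $0<s<d$ and $\lambda=d-s$, we have $\psi_j=D^{-s}D^s\psi_j=c_{d,s}If_j$ at every point. Summing in $j$ and applying H\"older's inequality with $\theta=q/(q-2)$, we obtain
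\begin{equation}\label{count}
N\le\int\sum_{j=1}^N|\psi_j|^2V\,d\mu\ls\|V\|_{L^\theta(d\mu)}\bigg\|\sum_{j=1}^N|If_j|^2\bigg\|_{L^{q/2}(d\mu)}.
\end{equation}
This way of counting is due to Frank \cite{F}, and is also used in \cite[Section~6]{BRT}.

First we take $w=1$ and $q=2\alpha/(d-2s)$. Then \eqref{count} and Theorem~\ref{thm:N} give $N^\theta\ls[\mu]_{\alpha,N}^{\theta-1}\int V^\theta d\mu$, which can be written as follows.

\begin{theorem}\label{thm:clr}
Let $0<d-2s<\alpha\le d$ and $\theta=\frac{\alpha}{\alpha+2s-d}$. Then there is a constant $C>0$ such that
$$
N\le C\bigg(\frac{[\mu]_{\alpha,N}}{N}\bigg)^{\theta-1}\int V^\theta\,d\mu
$$
whenever $(-\Delta)^s-V\mu$ has $N\ge1$ negative directions.
\end{theorem}

In the bound of Rozenblum and Tashchiyan \cite{RT}, whose $V=1$ case is \cite[Theorem~C]{BRT}, the average of the $N$ largest densities is replaced by their supremum. For the measures in \eqref{log}, we improve their inequality $N\le C\int V^\theta d\mu$ to
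$$
N\big(\log(e+N)\big)^{a(\theta-1)}\le C\int V^\theta\,d\mu.
$$
For two-sided bounds of a different nature, which concern the eigenvalues of a fixed operator with integer $s$, see Kerman and Sawyer \cite{KS} and Nursultanov and Rozenblum \cite{NR}.

Finally, a weighted Sobolev inequality always implies a CLR inequality.

\begin{theorem}\label{thm:wclr}
Let $0<s<d$, $2<q<\infty$ and $\theta=q/(q-2)$, and suppose that
$$
\|D^{-s}h\|_{L^q(d\mu)}\le\Lambda\|h\|_{L^2(w\,dx)}
$$
for all $h\in L^2(w\,dx)$. Then there is a $C>0$, depending only on $d,s,q$, such that
$$
N\le C\Lambda^{2\theta}\int V^\theta\,d\mu
$$
whenever $D^swD^s-V\mu$ has $N\ge1$ negative directions.
\end{theorem}

\begin{proof}
Writing $h=g/w$, the hypothesis says that $c_{d,s}I$ maps $L^2(d\nu)$ to $L^q(d\mu)$ with norm at most $\Lambda$. If there is a negative direction then $\mu\ne0$, so this forces~\eqref{tail}. We can therefore combine \eqref{count} with \eqref{flat} to find $N\ls\Lambda^2N^{1-1/\theta}\|V\|_{L^\theta(d\mu)}$, which is the desired bound.
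\end{proof}

\begin{thebibliography}{99}

\bibitem{A} D. R. Adams, \emph{A trace inequality for generalized potentials}, Studia Math. \textbf{48} (1973), 99--105.

\bibitem{BRT} N. Bez, K. M. Rogers and S. Toyoshima, \emph{Orthonormal Sobolev estimates with fractal measures}, arXiv:2607.15826.

\bibitem{BS} M. Sh. Birman and M. Z. Solomyak, \emph{Piecewise polynomial approximations of functions of the classes $W_p^\alpha$}, Mat. Sb. \textbf{73} (1967), 331--355.

\bibitem{COV} C. Cascante, J. M. Ortega and I. E. Verbitsky, \emph{Trace inequalities of Sobolev type in the upper triangle case}, Proc. London Math. Soc. \textbf{80} (2000), 391--414.

\bibitem{CDPX} A. Cohen, R. DeVore, P. Petrushev and H. Xu, \emph{Nonlinear approximation and the space $BV(\R^2)$}, Amer. J. Math. \textbf{121} (1999), 587--628.

\bibitem{CU} D. Cruz-Uribe, \emph{Two weight norm inequalities for fractional integral operators and commutators}, arXiv:1412.4157.

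\bibitem{F} R. L. Frank, \emph{Cwikel's theorem and the CLR inequality}, J. Spectr. Theory \textbf{4} (2014), 1--21.

\bibitem{FLS} R. L. Frank, E. H. Lieb and R. Seiringer, \emph{Equivalence of Sobolev inequalities and Lieb--Thirring inequalities}, XVIth International Congress on Mathematical Physics, World Scientific, 2010, 523--535.

\bibitem{GK} M. Gabidzashvili and V. Kokilashvili, \emph{Two weight weak type inequalities for fractional type integrals}, Preprint 45, Math. Inst. Czechoslovak Acad. Sci., Prague, 1989.

\bibitem{JP} S. Janson and J. Peetre, \emph{Paracommutators---boundedness and Schatten--von Neumann properties}, Trans. Amer. Math. Soc. \textbf{305} (1988), 467--504.

\bibitem{KS} R. Kerman and E. Sawyer, \emph{The trace inequality and eigenvalue estimates for Schr\"odinger operators}, Ann. Inst. Fourier \textbf{36} (1986), 207--228.

\bibitem{LS} D. Levin and M. Solomyak, \emph{The Rozenblum--Lieb--Cwikel inequality for Markov generators}, J. Anal. Math. \textbf{71} (1997), 173--193.

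\bibitem{L} E. H. Lieb, \emph{An $L^p$ bound for the Riesz and Bessel potentials of orthonormal functions}, J. Funct. Anal. \textbf{51} (1983), 159--165.

\bibitem{LuS} D. Lundholm and J. P. Solovej, \emph{Hardy and Lieb--Thirring inequalities for anyons}, Comm. Math. Phys. \textbf{322} (2013), 883--908.

\bibitem{NT} P.-T. Nguyen and T.-D. Tran, \emph{Semiclassical Moser--Trudinger type inequalities for orthonormal families in $\R^2$}, arXiv:2610.16922.

\bibitem{NR} M. Nursultanov and G. Rozenblum, \emph{Negative eigenvalue estimates for polyharmonic Schr\"odinger operators with measure-potentials: the subcritical case}, arXiv:2607.20098.

\bibitem{RS} R. Rochberg and S. Semmes, \emph{Nearly weakly orthonormal sequences, singular value estimates, and Calder\'on--Zygmund operators}, J. Funct. Anal. \textbf{86} (1989), 237--306.

\bibitem{RSh} G. Rozenblum and E. Shargorodsky, \emph{Eigenvalue estimates and asymptotics for weighted pseudodifferential operators with singular measures in the critical case}, Partial Differential Equations, Spectral Theory, and Mathematical Physics, EMS Press, 2021.

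\bibitem{RT} G. Rozenblum and G. Tashchiyan, \emph{Eigenvalues of the Birman--Schwinger operator for singular measures: the noncritical case}, J. Funct. Anal. \textbf{283} (2022); arXiv:2107.04682.

\bibitem{Ru} M. Rumin, \emph{Spectral density and Sobolev inequalities for pure and mixed states}, Geom. Funct. Anal. \textbf{20} (2010), 817--844.

\bibitem{S} E. T. Sawyer, \emph{A characterization of two weight norm inequalities for fractional and Poisson integrals}, Trans. Amer. Math. Soc. \textbf{308} (1988), 533--545.

\end{thebibliography}

\end{document}
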